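# A short proof that $\mathbb Q^{(\kappa)}$ has a $p$-compact group topology without non-trivial convergent sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellini, Rodrigues and Tomita proved that if $p$ is a selective ultrafilter and $\kappa=\kappa^\omega$ is infinite, then $\mathbb Q^{(\kappa)}$ has a Hausdorff $p$-compact group topology without non-trivial convergent sequences. We give a short, self-contained proof. Their rational stacks and arc equations are replaced by one application of Kronecker's theorem in the ultrapower. Convergent sequences are excluded by linear algebra and counting.

## 1. Introduction

Let $p$ be a free ultrafilter on $\omega$. We say that a statement holds for *almost all* $n$ if it holds on a set in $p$. A point $x$ is a *$p$-limit* of a sequence $(x_n)$ if each neighbourhood of $x$ contains $x_n$ for almost all $n$. A space is *$p$-compact* if every sequence in it has a $p$-limit. The ultrafilter $p$ is *selective* if every function on $\omega$ is constant or injective on some set in $p$. We write $\mathbb Q^{(\kappa)}$ for the direct sum of $\kappa$ copies of $\mathbb Q$.

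**Theorem** (Bellini–Rodrigues–Tomita [1]). *Let $p$ be a selective ultrafilter and let $\kappa=\kappa^\omega$ be an infinite cardinal. Then $\mathbb Q^{(\kappa)}$ has a Hausdorff $p$-compact group topology in which every convergent sequence is eventually constant.*

### Previous work

For torsion groups, results of this kind are due to García-Ferreira, Tomita and Watson [5] and to Castro-Pereira and Tomita [2]. Hrušák, van Mill, Ramos-García and Shelah [6, §3] gave another construction in the Boolean case, using iterated ultrapowers.

The difficulty for $\mathbb Q^{(\kappa)}$ is to construct characters with prescribed $p$-limits. In [1], each finite family of sequences is put into a normal form called a *rational stack*, which is a nine-tuple subject to eleven conditions. Systems of *arc equations* are then solved level by level. This occupies five of the seven sections of the 2019 preprint, and the extension to many ultrafilters in [3] uses the same machinery. A refinement for $\kappa=\mathfrak c$ appears in [4]. I know of no earlier proof of the full theorem that avoids stacks.

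Recently Trianon Fraga and Rodrigues [9] proved in ZFC that every torsion-free Abelian group of size $\mathfrak c$ has a Hausdorff countably compact group topology without non-trivial convergent sequences. That theorem gives neither $p$-compactness nor larger groups. Its approximation step [9, Lemma 4.5] has the same shape as Lemma 1 below: change a character slightly on one finite set while making it small on another. It rests on a uniform Kronecker lemma for integer relations of bounded height [9, Lemma 3.1] and on a deletion argument. Our Lemma 1 could also be deduced from that uniform lemma, but the direct proof is shorter.

### What is new

The contribution is the proof, which differs from the earlier arguments in two places.

1. **The approximation step** (Lemma 1). We apply the ordinary, qualitative Kronecker theorem to a group of *sequences*, instead of to their values at each $n$. Its hypothesis then reduces to the fact that a nonzero vector is detected by some character. No normal forms, growth rates, common denominators or bounds on relations are needed.

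2. **The absence of convergent sequences** (Step 3 of Section 4). In [1], further characters are constructed to destroy convergent sequences. We show that this is unnecessary: once the topology is Hausdorff, the assignment of $p$-limits already excludes them.

We keep the outer framework of [1]: assign limits to a basis of the ultrapower modulo constants, handle countably many sequences by diagonalizing with $p$, and extend by transfinite recursion. The idea of comparing continuum many subsequences with a countable subspace also comes from [1]. No result of the papers above is used.

## 2. Two textbook facts

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $\|t\|$ be the distance from $t\in\mathbb T$ to $0$. Every sequence in $\mathbb T$ has a unique $p$-limit, and $\lim_p\colon\mathbb T^\omega\to\mathbb T$ is a homomorphism.

A *character* of an Abelian group is a homomorphism into $\mathbb T$. If $x$ is a nonzero vector in a $\mathbb Q$-vector space, then some character takes the value $1/2$ at $x$: reduce a suitable linear functional modulo $\mathbb Z$.

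**(K) Kronecker's theorem.** *Let $\Gamma$ be a group of characters of an Abelian group $B$ that separates the points of $B$. For every character $\chi$ of $B$, all $b_1,\dots,b_r\in B$ and every $\varepsilon>0$, there is $\gamma\in\Gamma$ with $\|\gamma(b_i)-\chi(b_i)\|<\varepsilon$ for all $i$.*

This restates the classical fact that the closure of a subgroup $H\le\mathbb T^r$ is the solution set of the equations $\sum a_it_i=0$, with $a_i\in\mathbb Z$, that hold on $H$ [8, §2.1]. Indeed, take $H=\{(\gamma(b_i))_i:\gamma\in\Gamma\}$. If such an equation holds on $H$, then $\sum a_ib_i=0$ because $\Gamma$ separates points. So the equation also holds at $(\chi(b_i))_i$.

**(S) Diagonalization.** *If $p$ is selective and $A_m\in p$ for all $m\in\omega$, then there is a set $\{n_0<n_1<\cdots\}\in p$ with $n_{k+1}\in A_{n_k}$ for all $k$.*

Indeed, every two-colouring of pairs has a homogeneous set $M\in p$ [7, Lemma 9.2]. Colour a pair $m<n$ according to whether $n\in A_m$. Since $M\cap A_{\min M}$ is infinite, $n\in A_m$ for all $m<n$ in $M$.

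## 3. Characters with prescribed limits

Let $G$ be a $\mathbb Q$-vector space, identified with the space of constant sequences in $G^\omega$. Put
$$N=\{f\in G^\omega: f(n)=0\text{ for almost all }n\}.$$
Throughout this section, $E$ is a subspace of $G^\omega$ such that **the sum $N+G+E$ is direct**.

**Lemma 1.** *Let $F\subseteq G$ and $S\subseteq E$ be finite, and let $\varepsilon>0$. Then almost all $n$ have the following property: for every character $\varphi$ of $G$ there is a character $\psi$ of $G$ with*
$$\|\psi(x)-\varphi(x)\|<\varepsilon\quad(x\in F),\qquad\|\psi(g(n))\|<\varepsilon\quad(g\in S).$$

*Proof.* Suppose not. As $p$ is an ultrafilter, the property fails for almost all $n$. For these $n$ let $\varphi_n$ be a character witnessing the failure, and for the other $n$ let $\varphi_n=0$. Define a character $\chi$ of $B=G\oplus E$ by
$$\chi(x+g)=\lim\nolimits_p\varphi_n(x)\qquad(x\in G,\ g\in E).$$

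Every sequence $(\psi_n)$ of characters of $G$ gives a character
$$f\longmapsto\lim\nolimits_p\psi_n(f(n))$$
of $B$, and the characters so obtained form a group $\Gamma$. This group separates points. Indeed, if $f\in B$ is nonzero, then $f\notin N$. So $f(n)\ne0$ for almost all $n$, and for these $n$ we can choose $\psi_n$ with $\psi_n(f(n))=1/2$.

By (K), applied to $\chi$ and the finite set $F\cup S$, there is a sequence $(\psi_n)$ with
$$\bigl\|\lim\nolimits_p\bigl(\psi_n(x)-\varphi_n(x)\bigr)\bigr\|<\varepsilon\quad(x\in F),\qquad\bigl\|\lim\nolimits_p\psi_n(g(n))\bigr\|<\varepsilon\quad(g\in S).$$
For almost all $n$, these finitely many strict inequalities hold with the limits removed. This contradicts the choice of $\varphi_n$. ∎

The next lemma is the only place where selectivity is used.

**Lemma 2.** *Suppose that $p$ is selective and $E$ is countable. For every nonzero $d\in G$ there is a character $\varphi$ of $G$ such that $\varphi(d)\neq0$ and $\lim_p\varphi(g(n))=0$ for all $g\in E$.*

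*Proof.* Write $E$ as the union of finite sets $S_0\subseteq S_1\subseteq\cdots$, and put
$$F_m=\{d\}\cup\{g(n):g\in S_m,\ n\le m\}.$$
Let $A_m\in p$ be the set given by Lemma 1 for $F_m$, $S_m$ and $\varepsilon=2^{-m-3}$. Take $\{n_0<n_1<\cdots\}\in p$ as in (S).

Start with a character $\varphi_0$ such that $\varphi_0(d)=1/2$. Since $n_{k+1}\in A_{n_k}$ and $n_k\ge k$, we can choose characters $\varphi_1,\varphi_2,\dots$ successively so that
$$\|\varphi_{k+1}(x)-\varphi_k(x)\|<2^{-k-3}\qquad(x\in F_{n_k}),\tag{1}$$
$$\|\varphi_{k+1}(g(n_{k+1}))\|<2^{-k-3}\qquad(g\in S_{n_k}).\tag{2}$$
Let $\varphi$ be the pointwise $p$-limit of $(\varphi_k)$, which is a character. The sets $F_m$ increase, so summing (1) gives
$$\|\varphi(x)-\varphi_k(x)\|\le2^{-k-2}\qquad(x\in F_{n_k}).\tag{3}$$
Taking $k=0$ and $x=d$ shows that $\varphi(d)\ne0$.

Now let $g\in E$. For all large $k$ we have $g\in S_{n_k}$, and hence $g(n_{k+1})\in F_{n_{k+1}}$. By (2), and by (3) for $k+1$,
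$$\|\varphi(g(n_{k+1}))\|<2^{-k-2}.$$
So $\varphi(g(n))$ tends to $0$ along the set $\{n_k:k\in\omega\}$, which belongs to $p$. ∎

## 4. Proof of the theorem

Let $G=\mathbb Q^{(\kappa)}$, with standard basis $(e_\xi)_{\xi<\kappa}$. The *support* of a sequence in $G$ is the union of the supports of its terms. It is countable. It is therefore bounded in $\kappa$, since $\kappa^\omega=\kappa$ implies $\operatorname{cf}\kappa>\omega$ by König's theorem.

Choose a basis of a complement of $N\oplus G$ in $G^\omega$. It has at most $\kappa^\omega=\kappa$ members. List them in order type at most $\kappa$, and give each in turn an unused index in $\kappa$ above its support. This is possible because fewer than $\kappa$ indices have been used at each stage. The basis is now written as $(f_\xi)_{\xi\in I}$, where $I\subseteq\kappa$ and
$$\operatorname{supp}f_\xi\subseteq\xi\qquad(\xi\in I).\tag{4}$$
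Put $g_\xi=f_\xi-e_\xi$, and let $E$ be the span of $\{g_\xi:\xi\in I\}$. Since $g_\xi\equiv f_\xi$ modulo $G$,
$$G^\omega=N\oplus G\oplus E.\tag{5}$$

Call a character $\varphi$ of $G$ *admissible* if $\lim_p\varphi(g(n))=0$ for all $g\in E$. **Give $G$ the coarsest topology that makes all admissible characters continuous.** This is a group topology.

Call a set $C\subseteq\kappa$ *saturated* if $\operatorname{supp}f_\xi\subseteq C$ for all $\xi\in C\cap I$. Every countable subset of $\kappa$ lies in a countable saturated set, obtained by adding the required supports $\omega$ times. Let $E_C$ be the span of $\{g_\xi:\xi\in C\cap I\}$. If $C$ is countable and saturated, then $E_C$ is countable and its members have support in $C$.

### Step 1: $G$ is $p$-compact

Let $f\in G^\omega$, and write $f=z+x+g$ with $z\in N$, $x\in G$ and $g\in E$, as in (5). Every admissible $\varphi$ satisfies $\lim_p\varphi(f(n))=\varphi(x)$. Hence $x$ is a $p$-limit of $f$.

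### Step 2: $G$ is Hausdorff

Let $d\in G$ be nonzero. We find an admissible character that does not vanish at $d$.

Take a countable saturated set $C\supseteq\operatorname{supp}d$, and let $\psi$ be the character given by Lemma 2 for $E_C$ and $d$. Define a character $\varphi$ of $G$ on the summands $\mathbb Qe_\xi$, by recursion on $\xi<\kappa$:
$$\varphi(qe_\xi)=\begin{cases}\lim_p\varphi(qf_\xi(n))&\text{if }\xi\in I\setminus C,\\ \psi(qe_\xi)&\text{otherwise.}\end{cases}$$
The right side is additive in $q\in\mathbb Q$. By (4), it uses $\varphi$ only on $\bigoplus_{\eta<\xi}\mathbb Qe_\eta$, where $\varphi$ is already defined.

The characters $\varphi$ and $\psi$ agree on all vectors supported in $C$. Hence $\varphi(d)\neq0$, and
$$\lim\nolimits_p\varphi(qg_\xi(n))=0$$
for all $q\in\mathbb Q$ and $\xi\in I\cap C$. For $\xi\in I\setminus C$, the same equation holds by the definition of $\varphi$. The sequences $qg_\xi$ generate $E$ as a group, so $\varphi$ is admissible.

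### Step 3: every convergent sequence is eventually constant

Suppose that some convergent sequence is not eventually constant. As $G$ is Hausdorff, it has infinite range. Passing to a subsequence and translating, we obtain an injective sequence $(x_n)$ converging to $0$. Let $C$ be a countable saturated set containing its support.

For each real $t\ge1$, consider the subsequence
$$h_t(n)=x_{\lfloor tn\rfloor}.$$
It converges to $0$, and $p$-limits in $G$ are unique by Step 2. By Step 1, the $G$-component of $h_t$ in (5) is therefore $0$. So there is $u_t\in E$ with $h_t(n)=u_t(n)$ for almost all $n$.

We claim that $u_t\in E_C$. Write $u_t=\sum_{\eta\in J}q_\eta g_\eta$, where $J\subseteq I$ is finite and all $q_\eta\neq0$. Suppose that $J\not\subseteq C$, and let $\xi=\max(J\setminus C)$. Every other $\eta\in J$ satisfies $\eta\in C$ or $\eta<\xi$. In both cases $\xi\notin\operatorname{supp}g_\eta$, by saturation or by (4) respectively. Also $\xi\notin\operatorname{supp}f_\xi$. Thus the $\xi$-th coordinate of $u_t(n)$ is $-q_\xi\ne0$ for every $n$. But the $\xi$-th coordinate of $h_t(n)$ is always $0$, since $\xi\notin C$. This contradiction proves the claim.

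Since $E_C$ is countable, $u_s=u_t$ for some $s\ne t$. Then $h_s(n)=h_t(n)$ for almost all $n$. However, $(x_n)$ is injective, so $h_s(n)\neq h_t(n)$ whenever $n\ge1/|s-t|$. This contradiction completes the proof of the theorem. ∎

**Remark.** The same proof gives the known analogue for $(\mathbb Z/\ell\mathbb Z)^{(\kappa)}$, where $\ell$ is prime. Replace the field $\mathbb Q$ by $\mathbb Z/\ell\mathbb Z$, and the character value $1/2$ by $\lfloor\ell/2\rfloor/\ell$. The latter has norm at least $1/3>1/4$, so (3) still gives $\varphi(d)\ne0$.
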